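\documentclass{amsart}
\usepackage{amssymb, amsmath}
\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\spn}{spn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\G}{{\mathcal G}}

\begin{document}

\title[Watson transformations at an arbitrary prime power]{Watson transformations and representations of ternary quadratic forms at an arbitrary prime power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a positive definite ternary $\z$-lattice, let $p$ be a prime not dividing $4\cdot dL$, and let $\G_{L,p}(m)$ be the genus of discriminant $p^m\cdot dL$ introduced by Ju, Lee and Oh. For every $m\ge0$ and every $T\in\G_{L,p}(m)$, we show that $r(n,T)-r(n,\spn(T))$ is a linear combination of the numbers $r(pn,S)$ and $r(p^3n,S)$ for $S\in\G_{L,p}(m+1)$, with coefficients independent of $n$. We determine exactly when the terms $r(p^3n,S)$ are needed. For $m\ge1$, we also find all sets of exponents for which $r(n,T)$ itself is a combination of the numbers $r(p^{2j+1}n,S)$, up to an explicit term supported on finitely many square classes. If $m\ge2$, then three exponents suffice and two never do.
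\end{abstract}

\maketitle

\section{Introduction}

For a positive definite ternary quadratic form $f$ with integer coefficients, let $r(n,f)$ count the solutions of $f(x)=n$ in $\z^3$. These numbers rarely admit a closed formula, and much of what is known about them consists of linear relations involving several forms. The Minkowski--Siegel formula evaluates their weighted mean over a genus. Kneser \cite{k} and Weil \cite{w} proved that the mean over a spinor genus has the same value for all $n$ outside finitely many square classes. Eichler \cite{e} described the action of the Hecke operators inside a genus. Finally, the Watson transformation at a prime $p$ relates two different genera, provided that the unimodular component of $f$ at $p$ is anisotropic. The isotropic case was taken up by Ju, Lee and Oh \cite{jlo}, and it is the subject of this article.

We use the language of lattices, with the notation of \cite{om}. All $\z$-lattices are positive definite and ternary. We write $M^a$ for the lattice $M$ with its quadratic map $Q$ multiplied by $a$, and $o(M)$ for the order of the isometry group $O(M)$. The means of $r(n,\cdot)$ over the classes in the genus and in the spinor genus of $M$, with weights proportional to $1/o(\cdot)$, are denoted by $r(n,\gen(M))$ and $r(n,\spn(M))$.

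Let $L$ be a lattice with $Q(L)\subset\z$, and let $p$ be a prime, possibly $2$, such that $L_p\simeq\left(\begin{smallmatrix}0&1/2\\1/2&0\end{smallmatrix}\right)\perp\langle\epsilon\rangle$ with $\epsilon\in\z_p^\times$. For $m\ge0$, the genus $\G(m)=\G_{L,p}(m)$ consists of the lattices $T$ with
$$
T_p\simeq\begin{pmatrix}0&\frac12\\ \frac12&0\end{pmatrix}\perp\langle\epsilon p^m\rangle,\qquad T_q\simeq(L^{p^m})_q\quad(q\ne p).
$$
For $T\in\G(m)$, let $\widetilde T$ be obtained by applying to $T_p$ a rotation of spinor norm $p$ and leaving the other localizations unchanged. We put
$$
e(n,T)=\tfrac12\bigl(r(n,\spn(T))-r(n,\spn(\widetilde T))\bigr).
$$
This vanishes outside finitely many square classes. Let $S_1,\dots,S_h$ represent the classes in $\G(m+1)$. The main result of \cite{jlo} is an identity
\begin{equation}\label{jlo}
r(n,T)=\sum_{i=1}^h\bigl(a_ir(pn,S_i)+b_ir(p^3n,S_i)\bigr)+(\text{extra term})
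\end{equation}
with rational coefficients and with an extra term built from $e(\cdot,T)$. It is proved there for all $n$ if $m\le1$, and for the multiples of $p$ if $m=2$. For $m=2$, a different formula covers the remaining $n$, and an example shows that a single identity need not cover all $n$. For $m\ge3$ and $\widetilde T\in\spn(T)$, the authors obtain formulas for $p^2\nmid n$ and a recursion for $r(p^2n,T)-pr(n,T)$. The behavior of spinor genera under such correspondences of genera was studied further in \cite{jo}. We know of no extension of \eqref{jlo} to larger $m$.

Our aim is to settle the problem for all $m$. We first show that \eqref{jlo} holds for every $m$ and every $n$ if the extra term is taken to be $r(n,\spn(T))$ (Theorem \ref{main}). This term can be computed from local data; see \cite{sp2}. The $b_i$ can be taken to be zero if $m$ is odd, and for even $m$ we give a necessary and sufficient condition for this (Theorem \ref{even}).

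We then return to the smaller extra term $e(n,T)$. For $m\ge2$ and $s=\lfloor m/2\rfloor$, we prove an identity
\begin{equation}\label{three}
r(n,T)=\sum_{i=1}^h\bigl(a_ir(pn,S_i)+b_ir(p^{2s+1}n,S_i)+c_ir(p^{2s+3}n,S_i)\bigr)+e(n,T)
\end{equation}
for all positive integers $n$. It is best possible for every $L$, $p$ and $T$: any such identity in positive odd powers of $p$ must involve the exponent $1$ and two exponents that are at least $2s+1$. More generally, for $m\ge1$ and $t\ge0$, Theorem \ref{class} lists all sets of exponents that give an identity on the multiples of $p^t$. In particular, the identity \eqref{jlo} in the sense of \cite{jlo} holds on the multiples of $p^t$ if and only if $t\ge m-1$.

In Section 2 we describe the lattices in $\G(m)$ by paths of length $m$ in the Bruhat--Tits tree, in analogy with the classical description of Eichler orders. The use of this tree for ternary lattices goes back to Schulze-Pillot \cite{sp1}; see also \cite{bh}. In Section 3 we prove identities between characteristic functions which reduce a path of any length to a single edge. The main theorems are deduced in Section 4. Throughout, $\ord$ means $\ord_p$.

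\section{Watson transformations and paths in a tree}

Let $V=\q\otimes L$. We identify $V_p$ with the space of matrices
$$
x=\begin{pmatrix}c&a\\ b&-c\end{pmatrix},\qquad Q(x)=\epsilon(ab+c^2),
$$
so that $L_p$ consists of the integral ones. Conjugation identifies $PGL_2(\q_p)$ with $O^+(V_p)$, and the spinor norm becomes the determinant. The homothety classes of lattices in $\q_p^2$ are the vertices of a $(p+1)$-regular tree. For a vertex $v$, let $L_v$ be the lattice on $V$ which agrees with $L$ away from $p$, and which consists at $p$ of the matrices mapping each lattice of $v$ into itself.

A \emph{path} of length $l\ge0$ is a sequence $\gamma=(v_0,\dots,v_l)$ of distinct vertices in which consecutive ones are adjacent. Two paths have \emph{the same parity} if their initial vertices are at even distance. We define
$$
L_\gamma=L_{v_0}+L_{v_l}\qquad\text{and}\qquad T_\gamma=(L_\gamma)^{p^l}.
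$$
The group $PGL_2(\q_p)$ is transitive on the paths of a given length. Hence, for a path indexed by consecutive integers, we may choose coordinates in which $v_i$ is the class of $\z_p\oplus p^i\z_p$. The lattice $L[i,j]$ of the subpath $(v_i,\dots,v_j)$ is then given by
\begin{equation}\label{coord}
L[i,j]_p=\{x:\ \ord a\ge-j,\ \ \ord b\ge i,\ \ \ord c\ge0\}.
\end{equation}
The same formula describes $L[i+1,i]:=L_{v_i}\cap L_{v_{i+1}}$. For $l\ge0$ it gives
\begin{equation}\label{union}
\begin{gathered}
\{x\in L[0,l+1]:\ord Q(x)\ge-l\}=L[0,l]\cup L[1,l+1],\\
L[0,l]\cap L[1,l+1]=L[1,l].
\end{gathered}
\end{equation}

By \eqref{coord} we have $T_\gamma\in\G(l)$. Conversely, every $T\in\G(l)$ is isometric to some $T_\gamma$ after $L$ is replaced by a suitable lattice in its genus. To see this, scale $T$ by $p^{-l}$, choose coordinates in which its localization at $p$ is $L[0,l]_p$, and replace this localization by $L[0,0]_p$.

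Recall that
$$
\Lambda_p(T)=\{x\in T: Q(x+y)\equiv Q(y)\ (\mathrm{mod}\ p)\text{ for all }y\in T\}.
$$
For $T\in\G(l)$ with $l\ge2$, the Watson transformation of $T$ is $\lambda_p(T)=\Lambda_p(T)^{1/p^2}$. By \eqref{coord}, it deletes the two end vertices of a path. In particular $\lambda_p^s(T_\gamma)=L_{v_s}$ if $l=2s$.

\begin{lem}\label{spinor}
The classes in $\spn(T_\gamma)$ are exactly those of the lattices $T_{\gamma'}$, where $\gamma'$ has the same length and parity as $\gamma$. The paths of the opposite parity give the classes in $\spn(\widetilde{T_\gamma})$. In particular, $e(n,T)=0$ for $T\in\G(l)$ with $l$ odd.
\end{lem}

\begin{proof}
An element of $PGL_2(\q_p)$ preserves parity if its determinant has even order, and changes it otherwise. In the above coordinates, the matrices $\diag(1,u)$ with $u\in\z_p^\times$ fix $\gamma$. Hence the paths of a given length and parity form one orbit under the group $O'(V_p)$ of rotations of spinor norm one, and their lattices lie in one spinor genus.

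Conversely, let $M\in\spn(L_\gamma)$. After a global isometry, $M_q=\Sigma_q(L_\gamma)_q$ with $\Sigma_q\in O'(V_q)$ for all $q$. Since $V_p$ is isotropic, strong approximation \cite[104:4]{om} gives $\tau\in O'(V)$ such that $\tau M_q=L_q$ for all $q\ne p$. Then $\tau M=L_{\gamma'}$ for $\gamma'=\tau\Sigma_p\gamma$. This proves the first two assertions. For the last one, note that reversing a path of odd length changes its parity but not its lattice.
\end{proof}

We write $\theta(M)=\sum_{x\in M}e^{2\pi iQ(x)z}$, and $\theta(\spn(M))$ for the corresponding weighted mean. We call the rational numbers $Q(x)$ the \emph{indices} of the terms.

\begin{lem}\label{weights}
Let $T\in\G(2s)$ and $K=\lambda_p^s(T)$. The weighted mean of $\theta(\lambda_p^s(T'))$ over the classes $[T']$ in $\spn(T)$ equals $\theta(\spn(K))$.
\end{lem}

\begin{proof}
Write $T=T_\gamma$. By Lemma \ref{spinor}, $\lambda_p^s$ maps the classes in $\spn(T)$ to the classes in $\spn(K)$, and the latter are the $[L_v]$ with $v$ at even distance from $v_s$. For such a $v$, let $Y_v$ be the set of lattices $L_\eta$, where $\eta$ has length $2s$ and midpoint $v$. They all lie in $\spn(L_\gamma)$, and $|Y_v|$ is independent of $v$. Isometries commute with $\Lambda_p$. Hence the classes above $[L_v]$ correspond to the orbits of $O(L_v)$ on $Y_v$, and the stabilizer of $L_\eta$ is $O(L_\eta)$. The sum of $1/o(T')$ over these classes is therefore $|Y_v|/o(L_v)$.
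\end{proof}

The next lemma uses the familiar device of averaging by Hecke operators (cf.\ \cite{e,sp4}).

\begin{lem}\label{average}
Let $\mathcal N$ be a set of nonnegative integers such that, for each prime $\ell\ne p$ and each integer $n$, we have $n\in\mathcal N$ if and only if $\ell^2n\in\mathcal N$. Suppose that
$$
\sum_k c_k\,r(p^{t_k}n,M_k)=0\qquad\text{for all }n\in\mathcal N,
$$
where the sum is finite, $M_k\in\G(l_k)$, $t_k\ge0$, and all $t_k+l_k$ are congruent modulo $2$. Then the relation remains true if every $r(\cdot,M_k)$ is replaced by $r(\cdot,\spn(M_k))$, and also if every $r(\cdot,M_k)$ is replaced by $e(\cdot,M_k)$.
\end{lem}

\begin{proof}
By Dirichlet's theorem there is a prime $\ell\nmid 8p\cdot dL$ such that $\ell p$ is a square in $\q_q$ for each prime $q\ne p$ dividing $8\cdot dL$. For $M\in\G(l)$, Eichler's relation \cite{e} reads
$$
r(\ell^2n,M)+\left(\frac{-4n\cdot dM}{\ell}\right)r(n,M)+\ell\, r\left(\frac n{\ell^2},M\right)=\sum_{M'}r(n,M'),
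$$
where $M'$ runs over the $\ell+1$ neighbors of $M$ in the tree at $\ell$. Since $dM_k=p^{l_k}dL$, the Legendre symbol is the same for all the pairs $(p^{t_k}n,M_k)$. So the given relation persists when each $r(\cdot,M_k)$ is replaced by its mean over the neighbors. By iteration, we may replace it by its expected value after $\nu$ steps of the simple random walk.

By Lemma \ref{spinor}, applied at $\ell$ to paths of length $0$, the two-step walk is an irreducible Markov chain on the classes of a spinor genus. It is aperiodic, since it stays in place with positive probability. The weights $1/o(\cdot)$ are stationary, because the number of neighbors of $M$ isometric to $M'$, divided by $o(M)$, is symmetric in $M$ and $M'$. Letting $\nu\to\infty$ through even values gives the first assertion.

Through odd values, we obtain the relation for the spinor genera of neighbors of the $M_k$. A neighbor is obtained by a rotation at $\ell$ of spinor norm $\ell$. Consider the id\`ele with components $\ell$ at $\ell$, $p$ at $p$, and $1$ elsewhere. After division by the positive rational number $\ell p$, it is a square at the primes $q\ne p$ dividing $8\cdot dL$. It is a unit at all other primes, and at those primes every unit is the spinor norm of a rotation of $(M_k)_q$. Hence the neighbors of $M_k$ lie in $\spn(\widetilde{M_k})$. Subtracting the two limits gives the second assertion.
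\end{proof}

The last two lemmas of this section are needed only for Theorem \ref{even}. The lattices in them may come from the trees of different lattices $L\in\G(0)$. By Poisson summation,
\begin{equation}\label{poisson}
\sum_kc_k\theta(M_k)=0\quad\text{if and only if}\quad\sum_kc_k(dM_k)^{-1/2}\theta(M_k^\#)=0,
\end{equation}
where $M^\#$ is the dual of $M$ for the bilinear form $B$ with $B(x,x)=Q(x)$. From \eqref{coord} we get
\begin{equation}\label{dual}
L[i,j]_p^\#=\{x:\ a\in2p^{-i}\z_p,\ \ b\in2p^j\z_p,\ \ c\in\z_p\}.
\end{equation}

\begin{lem}\label{descent}
A linear relation among theta series of lattices $L[i,j]$ with $j>i$ remains true when each $L[i,j]$ is replaced by $L[i+1,j-1]$.
\end{lem}

\begin{proof}
Apply \eqref{poisson} and keep only the terms whose index lies in $p\z_p$. By \eqref{dual}, this replaces $L[i,j]^\#$ by the sublattice defined by $c\in p\z_p$, whose dual is $p^{-1}L[i+1,j-1]$. Every discriminant has been multiplied by the same factor $p^2$. Now apply \eqref{poisson} again and rescale $z$.
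\end{proof}

\begin{lem}\label{rigid}
Let $K\in\G(0)$ and $g=\theta(K)-\theta(\spn(K))$. Suppose that
$$
g=\sum_ka_k\bigl(\theta(P_k)+\theta(P_k')-\theta(P_k\cap P_k')\bigr),
$$
where $P_k,P_k'\in\G(0)$ are the lattices of two adjacent vertices. Then $g=0$.
\end{lem}

\begin{proof}
Put
$$
f=\sum a_k(\theta(P_k)+\theta(P_k')),\quad f_-=\sum a_k\theta(P_k\cap P_k'),\quad f_+=\sum a_k\theta(P_k+P_k'),
$$
so that $g=f-f_-$. The lattices in these three sums have discriminants $dL$, $p^2dL$ and $p^{-2}dL$. Let a star indicate that each lattice in a sum is replaced by its dual. Then $g^*=f^*-p^{-1}f_-^*$ by \eqref{poisson}.

Let $E=\{\epsilon(y^2+4y'):y,y'\in\z_p\}$. By \eqref{dual}, the series $g^*$ and $f^*$ are supported on indices in $E$, and hence so is $f_-^*$. Again by \eqref{dual}, the vectors $x\in(P_k\cap P_k')^\#$ with $Q(x)\in E$ form the set $P_k^\#\cup(P_k')^\#$. Indeed, for the other vectors $ab+c^2$ has order $-1$ if $p$ is odd, and is congruent to $2$ or $3$ modulo $4$ if $p=2$. Since $P_k^\#\cap(P_k')^\#=(P_k+P_k')^\#$, we obtain $f_-^*=f^*-f_+^*$. By \eqref{poisson},
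$$
pf_-=f-p^{-1}f_+.
$$
Thus $f_+$ is supported on integral indices, and \eqref{union} gives $f_+=f-f_-=g$. Substituting this in the last display yields $g=pf_-$.

By \eqref{coord}, the vectors $x\in P_k\cap P_k'$ with $p\mid Q(x)$ form the lattice $p(P_k+P_k')$. Writing $g(n)$ for the coefficient of index $n$, we conclude that
$$
g(p^2n)=pf_-(p^2n)=pf_+(n)=p\,g(n).
$$
Schulze-Pillot \cite{sp3,sp4} proved that $r(n,K)-r(n,K')=O(n^{1/4+\varepsilon})$ for every $\varepsilon>0$, if $K'\in\spn(K)$ and $n$ runs through a fixed square class. Hence $g(n)=p^{-j}g(p^{2j}n)$ tends to $0$ as $j\to\infty$, and $g=0$.
\end{proof}

\section{Characteristic functions of ternary lattices}

In this section $L$ and its tree are fixed. We put
$$
X=\z[1/p]\,L,\qquad X_\mu=\{x\in X:\ord Q(x)\ge-\mu\}.
$$
For a function $\varphi$ on $X$, let $(A\varphi)(x)=\varphi(px)$. For a path $\gamma=(v_0,\dots,v_l)$, let $\phi_\gamma$ be the characteristic function of $L_\gamma$, and if $l\ge1$, let
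$$
\delta_\gamma=\phi_{(v_0,\dots,v_l)}-\phi_{(v_0,\dots,v_{l-1})}.
$$
For paths of length $0$ and $1$ we write $\phi_v$ and $\delta_{uv}$. The following lemma is a pointwise, one-sided form of Propositions 4.1 and 4.2 of \cite{jlo}.

\begin{lem}\label{delta}
Let $\gamma=(v_0,\dots,v_l)$ with $l\ge1$, and let $v$ be a vertex.
\begin{enumerate}
\item For $1\le k\le l$, we have $\delta_\gamma=\delta_{(v_{l-k},\dots,v_l)}$ on $X_k$.
\item We have $\sum_w\delta_{(\gamma,w)}=A\delta_\gamma$ on $X_{l+1}$, where $w$ runs over the $p$ vertices that extend $\gamma$.
\item We have $\sum_w\delta_{vw}=A\phi_v-\phi_v$ on $X_1$, where $w$ runs over the $p+1$ neighbors of $v$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{coord}, for $j>i$ a vector $x\in X$ lies in $L[i,j]$ but not in $L[i,j-1]$ if and only if
\begin{equation}\label{cond}
\ord a=-j,\qquad c\in\z_p,\qquad\ord Q(x)\ge i-j.
\end{equation}
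Only the last condition involves $i$, and (1) follows.

For (2), index $\gamma$ by $-l,\dots,0$. The matrices $u_y=\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)$ with $0\le y<p$ fix $\gamma$, and they carry the class of $\z_p\oplus p\z_p$ to the $p$ vertices $w$. The first row of $u_y^{-1}xu_y$ is $(c+ay,\ a)$. Hence, for $x\in X_{l+1}$, the sum in (2) counts the $y$ for which $\ord a=-1$ and $c+ay\in\z_p$. It equals $1$ if $\ord a=-1$ and $\ord c\ge-1$, and $0$ otherwise. By \eqref{cond} this is $\delta_\gamma(px)$.

For (3), let $v$ be the class of $\z_p^2$ and let $x\in X_1$. Then $\phi_v(px)-\phi_v(x)=1$ exactly when $px$ is integral and is a nonzero nilpotent matrix modulo $p$. The neighbors of $v$ correspond to the lines in $\mathbb F_p^2$. By \eqref{coord}, $\delta_{vw}(x)=1$ exactly when, in addition, the kernel of this nilpotent matrix is the line of $w$.
\end{proof}

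Fix $m\ge0$. Let $W_j$ be the $\q$-span of the functions $A^j\phi_\eta$, where $\eta$ has length $m+1$. An equality, inclusion or congruence \emph{on $X_\mu$} refers to the restrictions of all the functions to $X_\mu$.

Let $(v_0,\dots,v_{m+1})$ be a path and let $\gamma=(v_0,\dots,v_m)$. For $i,k\ge0$ with $i+k<m$, let $F_{i,k}$, $F^+_{i,k}$ and $F^-_{i,k}$ be the arithmetic means of $\phi_\eta$ over the paths
$$
\eta=(w_0,\dots,w_m),\qquad \eta=(w_0,\dots,w_{m+1}),\qquad \eta=(w_{-1},\dots,w_m),
$$
respectively, which satisfy $w_\nu=v_\nu$ for $i\le\nu\le m-k$. Thus $F_{0,0}=\phi_\gamma$ and $F^\pm_{i,k}\in W_0$.

\begin{prop}\label{reduce}
Let $0\le\mu\le m$ and $\sigma=\lfloor\mu/2\rfloor$. Then on $X_\mu$ we have
$$
\phi_\gamma=F-p^{-\sigma}A^\sigma\delta_{v_{m-\sigma}v_{m-\sigma+1}},
$$
where $F\in W_0$ is given by $F=\phi_{(v_0,\dots,v_{m+1})}$ if $\sigma=0$, and otherwise by
$$
F=F^+_{0,0}+\sum_{i=1}^{\sigma-1}\bigl(F^+_{i,i}-F^+_{i,i-1}+F^-_{i,i-1}-F^-_{i,i}\bigr).
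$$
\end{prop}

\begin{proof}
The case $\sigma=0$ is Lemma \ref{delta}(1). Let $\sigma\ge1$, $0\le k\le\sigma-1$ and $0\le i\le k+1$. The function $F^+_{i,k}-F_{i,k}$ is the mean of $\delta_{(w_0,\dots,w_{m+1})}$. Apply Lemma \ref{delta}(2) to the sums over $w_{m+1},\dots,w_{m-k+1}$ in turn. This shows that on $X_\mu$ the function is the mean of
$$
p^{-k-1}A^{k+1}\delta_{(w_0,\dots,w_{m-k})}.
$$
Put $l=\max(\mu-2k-2,1)$, so that $p^{k+1}X_\mu\subset X_l$. By Lemma \ref{delta}(1), we may delete the vertices $w_\nu$ with $\nu<m-k-l$. Since $2k+2\le\mu\le m$, we have $m-k-l\ge k+1\ge i$, and so all the remaining vertices are prescribed. Therefore
\begin{equation}\label{rule}
F^+_{i,k}-F_{i,k}=p^{-k-1}A^{k+1}\delta_{(v_{m-k-l},\dots,v_{m-k})}\qquad\text{on }X_\mu,
\end{equation}
and the right side does not depend on $i$. Reversing the paths, we see in the same way that for $i\le\sigma-1$ the restriction of $F^-_{i,k}-F_{i,k}$ to $X_\mu$ does not depend on $k\le i+1$. Hence for $1\le i\le\sigma-1$ we have, on $X_\mu$,
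$$
F_{i-1,i-1}-F_{i,i-1}=F^+_{i-1,i-1}-F^+_{i,i-1},\qquad F_{i,i-1}-F_{i,i}=F^-_{i,i-1}-F^-_{i,i}.
$$
The sum of all the left sides is $\phi_\gamma-F_{\sigma-1,\sigma-1}$. It remains to use \eqref{rule} with $i=k=\sigma-1$, for which $l=1$.
\end{proof}

Let $D$ be the $\q$-span of the differences $\delta_{uv}-\delta_{u'v'}$ in which $u$ and $u'$ are at even distance.

\begin{lem}\label{onto}
We have $AD=D$ on $X_1$. Consequently, if $\mu\ge0$ and $j\ge\sigma=\lfloor\mu/2\rfloor$, then $A^jD=A^\sigma D$ on $X_\mu$.
\end{lem}

\begin{proof}
Let $w$ run over the neighbors of $v$. By Lemma \ref{delta}(2), on $X_1$ we have
$$
A\delta_{uv}=\sum_{w\ne u}\delta_{vw},\qquad\text{and hence}\qquad\delta_{vu}=A\Bigl(\frac1p\sum_w\delta_{wv}-\delta_{uv}\Bigr).
$$
In each right side all edges have one parity, and the sum of the coefficients is independent of $u$ and $v$. This gives both inclusions. The last assertion follows because $p^jX_\mu\subset X_1$ for $j\ge\sigma$.
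\end{proof}

\begin{prop}\label{span}
Let $0\le\mu\le m$ and $\sigma=\lfloor\mu/2\rfloor$. The following statements hold on $X_\mu$.
\begin{enumerate}
\item The class of $A^\sigma\delta_{uv}$ modulo $W_0$ depends only on $u$.
\item If $2\sigma<m$, then $A^\sigma D\subset W_0$.
\item In all cases, $A^\sigma D\subset W_0+W_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Denote the class in (1) by $[u,v]$, and put $k=m-2\sigma$. Any path $(y_{-1},y_0,\dots,y_{k+1})$ extends to a path $(v_{-1},\dots,v_{m+1})$ with $v_{\sigma+i}=y_i$. Applying Proposition \ref{reduce} to $(v_0,\dots,v_m)$ and to its reverse, we get
$$
[y_k,y_{k+1}]=[y_0,y_{-1}].
$$
Given two neighbors $v,v'$ of $u$, take $y_k=u$ and let $y_{k-1}$ be a third neighbor. Then $y_{k+1}$ may be either $v$ or $v'$, which proves (1). We now write $[u]$ for $[u,v]$.

We have shown that $[y]=[y']$ whenever $y$ and $y'$ are at distance $k$. If $k\ge1$, then any two vertices at distance $2$ are both at distance $k$ from some third vertex. So $[y]$ depends only on the parity of $y$, and (2) follows.

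Finally, let $v,v'$ be neighbors of $u$. Since $pX_\mu\subset X_\mu$, part (1) gives $A^{\sigma+1}(\delta_{uv}-\delta_{uv'})\in W_1$ on $X_\mu$. By Lemma \ref{delta}(2), the class of this function modulo $W_0$ is $p[v]-p[v']$. Thus $[v]$ modulo $W_1$ depends only on the parity of $v$, which is (3).
\end{proof}

\section{Representations of integers by ternary lattices}

Let $T\in\G(m)$, and let $S_1,\dots,S_h$ represent the classes in $\G(m+1)$. We choose $L$ in its genus so that $T=T_\gamma$ with $\gamma=(v_0,\dots,v_m)$. For a path $\eta$ of length $l$,
\begin{equation}\label{sum}
\sum_{x\in X,\ Q(x)=n/p^m}A^j\phi_\eta(x)=r(p^{l-m+2j}n,T_\eta).
\end{equation}
Thus an identity on $X_\mu$ gives an identity of representation numbers for all integers $n$ with $\ord n\ge m-\mu$. Under this summation, the elements of $W_j$ become rational combinations of the $r(p^{2j+1}n,S_i)$.

\begin{thm}\label{main}
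For every $m\ge0$ and every $T\in\G(m)$, there are rational numbers $a_i$ and $b_i$ such that for all integers $n\ge0$,
\begin{equation}\label{maineq}
r(n,T)=\sum_{i=1}^h\bigl(a_ir(pn,S_i)+b_ir(p^3n,S_i)\bigr)+r(n,\spn(T)).
\end{equation}
All $b_i$ can be taken to be zero if $m$ is odd, and also if $m\ge1$ and $n$ is restricted to the multiples of $p$.
\end{thm}

\begin{proof}
Let $\gamma'$ have the same length and parity as $\gamma$. By Proposition \ref{reduce}, we have $\phi_\gamma-\phi_{\gamma'}\in W_0+A^\sigma D$ on $X_\mu$. By Proposition \ref{span}, this difference lies in $W_0+W_1$ on $X_m$. It lies in $W_0$ on $X_m$ if $m$ is odd, and in $W_0$ on $X_{m-1}$ if $m\ge1$. By \eqref{sum} and Lemma \ref{spinor}, $r(n,T)-r(n,T')$ is therefore a combination of the required kind for every $T'\in\spn(T)$. Taking the weighted mean over the classes $[T']$ completes the proof.
\end{proof}

Suppose that $m=2s$, and let $K=\lambda_p^s(T)=L_{v_s}$. By Proposition \ref{span}(1), the function $\delta_{v_sv_{s+1}}$ in Proposition \ref{reduce} may be replaced by its mean over all edges leaving $v_s$, at the cost of changing $F\in W_0$. Lemma \ref{delta}(3) then gives rational numbers $c_i$ such that for all $n\ge0$,
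\begin{equation}\label{centre}
r(n,T)=\sum_{i=1}^hc_i\,r(pn,S_i)-\frac{r(p^2n,K)-r(n,K)}{p^s(p+1)}.
\end{equation}

\begin{thm}\label{even}
Let $m=2s$ and $K=\lambda_p^s(T)$. There is an identity \eqref{maineq} for all $n\ge0$ in which every $b_i$ is zero if and only if $r(n,K)=r(n,\spn(K))$ for all $n$.
\end{thm}

\begin{proof}
By Lemma \ref{average}, the identity \eqref{centre} also holds for the means over spinor genera. If $\theta(K)=\theta(\spn(K))$, then the difference of the two identities has the required form.

Conversely, assume \eqref{maineq} with all $b_i=0$. Write $S_i$, scaled by $p^{-m-1}$, as $L_i[0,m+1]$ in the tree of a lattice $L_i\in\G(0)$. By \eqref{union}, the assumption says that
$$
\theta(L_\gamma)-\theta(\spn(L_\gamma))=\sum_ia_i\bigl(\theta(L_i[0,m])+\theta(L_i[1,m+1])-\theta(L_i[1,m])\bigr).
$$
Applying Lemma \ref{descent} $s$ times and using Lemma \ref{weights}, we obtain
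$$
\theta(K)-\theta(\spn(K))=\sum_ia_i\bigl(\theta(L_i[s,s])+\theta(L_i[s+1,s+1])-\theta(L_i[s+1,s])\bigr).
$$
The left side vanishes by Lemma \ref{rigid}.
\end{proof}

We now determine when $r(n,\spn(T))$ can be replaced by $e(n,T)$. The necessity in the next theorem rests on a comparison of local densities at one prime, a method also used in \cite{bj,jko}.

\begin{thm}\label{class}
Let $m\ge1$, $T\in\G(m)$ and $t\ge0$, and let $J$ be a finite set of nonnegative integers. The following conditions are equivalent.
\begin{enumerate}
\item There are rational numbers $a_{ij}$ such that for all positive multiples $n$ of $p^t$,
$$
r(n,T)=\sum_{j\in J}\sum_{i=1}^ha_{ij}\,r(p^{2j+1}n,S_i)+e(n,T).
$$
\item Such an identity, without the term $e(n,T)$, holds for all positive multiples $n$ of $p^t$ outside finitely many square classes.
\item The set $J$ contains two distinct integers that are at least $\lfloor(m-t)/2\rfloor$, and it contains $0$ if $t\le m-2$.
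\end{enumerate}
\end{thm}

\begin{proof}
Put $\mu=\max(m-t,1)$ and $\sigma=\lfloor\mu/2\rfloor$. Then (3) says that $J$ has two elements that are at least $\sigma$, and that $0\in J$ if $\sigma\ge1$.

\smallskip
\noindent{\bf (1) $\Rightarrow$ (2):} This follows from the theorem of Kneser and Weil quoted in the introduction.

\smallskip
\noindent{\bf (2) $\Rightarrow$ (3):} Put $a_j=\sum_ia_{ij}$ for $j\in J$, and $a_j=0$ otherwise. By Lemma \ref{average} and the same theorem,
\begin{equation}\label{genus}
r(n,\gen(T))=\sum_ja_j\,r(p^{2j+1}n,\gen(S_1))
\end{equation}
for all positive multiples $n$ of $p^t$ outside finitely many square classes. The Minkowski--Siegel formula states that
$$
r(n,\gen(M))=2\pi\sqrt{n/dM}\,\prod_q\alpha_q(n,M),
$$
where $\alpha_q(n,M)$ is the density at $n$ of the image under $Q$ of the Haar probability measure on $M_q$. For $q\ne p$ we have $\alpha_q(p^{2j+1}n,S_1)=\alpha_q(n,T)$. The density of the form $xy$ at $w\in\z_p$ is $(1-p^{-1})(1+\ord w)$. Hence, with
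$$
u=\frac n{\epsilon p^m}\qquad\text{and}\qquad I(u)=\int_{\z_p}\ord(u-z^2)\,dz,
$$
we have
\begin{align*}
\alpha_p(n,T)&=(1-p^{-1})\bigl(m+1+I(u)\bigr),\\
\alpha_p(p^{2j+1}n,S_1)&=(1-p^{-1})\bigl(m+2+I(p^{2j}u)\bigr).
\end{align*}
If $n$ is represented by $T_q$ for all $q\ne p$, then \eqref{genus} becomes
\begin{equation}\label{density}
m+1+I(u)=\sum_ja_jp^j\bigl(m+2+I(p^{2j}u)\bigr).
\end{equation}
It follows that \eqref{density} holds for every $u\in\q_p^\times$ with $\ord u\ge t-m$. Indeed, $I$ is invariant under multiplication by squares of units. By the Chinese Remainder Theorem, we can choose $n$ close to $\epsilon p^mu$ at $p$ and close to a nonzero value of $T$ at the other primes dividing $8\cdot dL$. We avoid the excluded square classes by making $n$ exactly divisible by a large prime.

If $\ord u<0$, then $I(u)=\ord u$. If $u\in\z_p$, then $I(p^2u)=(2+I(u))/p$. Moreover $I(1)=\kappa$, where $\kappa=2/(p-1)$, and so $I(p^{2k})=\kappa$ for all $k\ge0$. Let $u_0$ be a nonsquare unit if $p$ is odd, and $u_0=3$ if $p=2$. Then $I(u_0)$ is $0$ or $\frac12$, respectively, so that $I(u_0)\ne\kappa$. We have
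$$
I(p^{2k})-I(p^{2k}u_0)=\begin{cases}(\kappa-I(u_0))\,p^{-k}&\text{if }k\ge0,\\ 0&\text{if }k<0.\end{cases}
$$
Subtract the equations \eqref{density} for $u=p^{2k}$ and $u=p^{2k}u_0$, first with $k$ large and then with $k=-1,\dots,-\sigma$. This gives
$$
\sum_{j\ge0}a_j=1\qquad\text{and}\qquad\sum_{j\ge i}a_j=0\quad(1\le i\le\sigma).
$$
Also, \eqref{density} for $u=p^{2k}$ with $k$ large gives
\begin{equation}\label{less}
\sum_ja_jp^j=\frac{m+1+\kappa}{m+2+\kappa}<1.
\end{equation}
If $\sigma=0$, then a single nonzero $a_j$ would equal $1$, which contradicts \eqref{less}. If $\sigma\ge1$, then $a_0=1$, $a_j=0$ for $0<j<\sigma$, and $\sum_{j\ge\sigma}a_j=0$. By \eqref{less} the terms of the last sum are not all zero, so at least two of them are nonzero. This proves (3).

\smallskip
\noindent{\bf (3) $\Rightarrow$ (1):} Let $W=\sum_{j\in J}W_j$, and let $j_1,j_2\ge\sigma$ be distinct elements of $J$. Since $m\ge1$, Proposition \ref{span}(2) shows that $D\subset W_0$ on $X_1$. By Lemma \ref{onto},
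\begin{equation}\label{DW}
A^\sigma D=A^{j_1}D\subset W\qquad\text{on }X_\mu.
\end{equation}

We compute on $X_1$ modulo $D$, where $A$ acts by Lemma \ref{onto}. For adjacent $u,v$ we have $\phi_u-\phi_v=\delta_{vu}-\delta_{uv}$, so the class of $\phi_u$ depends only on the parity of $u$. Fix an edge $(u,v)$ and put
$$
\delta=\delta_{uv}+\delta_{vu},\qquad C=\frac{p+1}{p-1},\qquad\psi=\phi_u+\phi_v-C\delta.
$$
Parts (2) and (3) of Lemma \ref{delta} give $A\delta\equiv p\delta$ and $A\psi\equiv\psi$. By part (1), a path $\eta=(w_0,\dots,w_l)$ satisfies $\phi_\eta=\phi_{w_0}+\sum_{i=1}^l\delta_{w_{i-1}w_i}$ on $X_1$. So for paths $\eta,\eta'$ of length $l$ and of opposite parity, and for $k\ge0$,
\begin{equation}\label{two}
A^k(\phi_\eta+\phi_{\eta'})\equiv\psi+p^k(l+C)\delta\pmod D\qquad\text{on }X_1.
\end{equation}
Take $l=m+1$ and $k=j_1-\sigma,\ j_2-\sigma$, and apply $A^\sigma$. In view of \eqref{DW}, we find that $A^\sigma\psi$ and $A^\sigma\delta$ both lie in $W$ on $X_\mu$.

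Now let $\eta,\eta'$ have length $m$ and opposite parity. We claim that $\phi_\eta+\phi_{\eta'}\in W$ on $X_\mu$. If $\sigma=0$, this follows from \eqref{two}. If $\sigma\ge1$, then $W_0\subset W$, and Proposition \ref{reduce} shows that $\phi_\eta+\phi_{\eta'}\equiv-p^{-\sigma}A^\sigma\delta$ modulo $W_0+A^\sigma D$, which proves the claim.

By Lemma \ref{spinor}, $r(n,T')+r(n,T'')$ is therefore a combination of the required kind for all $T'\in\spn(T)$ and $T''\in\spn(\widetilde T)$. The same is then true of
\begin{multline*}
r(n,T)-e(n,T)=\bigl(r(n,T)+r(n,\spn(\widetilde T))\bigr)\\
-\tfrac12\bigl(r(n,\spn(T))+r(n,\spn(\widetilde T))\bigr),
\end{multline*}
and (1) follows.
\end{proof}

\begin{cor}
Let $m\ge2$ and $T\in\G(m)$. There is an identity \eqref{three} for all positive integers $n$, and there is no identity of this kind with only two positive odd powers of $p$. An identity \eqref{jlo} whose extra term is supported on finitely many square classes holds on the positive multiples of $p^t$ if and only if $t\ge m-1$.
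\end{cor}

\begin{proof}
Apply Theorem \ref{class}, first with $t=0$ and then with $J=\{0,1\}$.
\end{proof}

\begin{rmk}
For $m=0$, the proofs of (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are unchanged. The proof of (1) also works if $J$ contains two consecutive integers: take $\mu=0$ and use Proposition \ref{span}(3) to obtain \eqref{DW}. This includes the case $J=\{0,1\}$ of \cite{jlo}. We do not classify the other sets $J$ for $m=0$.
\end{rmk}

The extra term $e(n,T)$ is zero for odd $m$ by Lemma \ref{spinor}. For even $m$ it reduces to the case $m=0$, and it can never be absorbed in the other terms.

\begin{prop}
Let $m=2s$ and $K=\lambda_p^s(T)$. Then
$$
e(n,T)=p^{-s}e(n,K)\qquad\text{and}\qquad e(p^2n,T)=-p\,e(n,T).
$$
If, for some $t$, $r(n,T)$ is a fixed linear combination of finitely many $r(p^{2j+1}n,S_i)$ with $j\ge0$ on the positive multiples of $p^t$, then $e(n,T)=0$ for all $n$.
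\end{prop}

\begin{proof}
We have $e(\cdot,S_i)=0$, since $m+1$ is odd. Lemma \ref{average}, applied to \eqref{centre}, gives
$$
p^s(p+1)\,e(n,T)=e(n,K)-e(p^2n,K).
$$
The case $s=0$ says that $e(p^2n,K)=-p\,e(n,K)$, and both formulas follow. Under the last hypothesis, Lemma \ref{average} shows that $e(n,T)=0$ whenever $p^t\mid n$. The second formula extends this to all $n$.
\end{proof}

\begin{exam}
Let $p=3$, $L=\langle1,1,2\rangle$ and $T=\langle1,2,9\rangle\in\G(2)$. This is the lattice for which \eqref{jlo} is shown to fail in \cite{jlo}. The three extensions of its path at one end give the lattices $(\z(1,1,y)+3T)^{1/3}$ for $y=0,\pm1$. They are isometric to $S_1$, $S_2$ and $S_2$, where
$$
S_1=\langle1,2,27\rangle,\qquad S_2=\begin{pmatrix}3&1&1\\1&4&2\\1&2&6\end{pmatrix}.
$$
The lattice $L$ has class number one, and $O(L)$ is transitive on its four isotropic lines modulo $3$. Hence $\Delta(n)=\sum_{Q(x)=n}\delta_{uv}(x)$ does not depend on the edge $(u,v)$. Proposition \ref{reduce} gives
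$$
r(n,T)=\tfrac13r(3n,S_1)+\tfrac23r(3n,S_2)-\tfrac13\Delta(n).
$$
The three parts of Lemma \ref{delta} give $r(27n,S_1)=r(n,L)+3\Delta(n)$, $\Delta(9n)=3\Delta(n)$ and $r(9n,L)=r(n,L)+4\Delta(n)$. Therefore, for every $n$,
$$
r(n,T)=\tfrac13r(3n,S_1)+\tfrac23r(3n,S_2)+\tfrac1{30}r(27n,S_1)-\tfrac1{30}r(243n,S_1).
$$
For $n=1$ this reads $2=\frac43+\frac43+\frac{10}{30}-\frac{30}{30}$.
\end{exam}

\end{document}
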